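\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vphi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{H\"older continuous solutions with arbitrary initial data for a non-local equation of crack dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the third order degenerate parabolic equation $u_t+(u^nI(u)_x)_x=0$, where $-I$ is the square root of the Neumann Laplacian on an interval. For $n=3$ it describes a hydraulic fracture. Its energy is the $H^{1/2}$ norm, which just fails to control the supremum. We show that for $0<n<4$ some $H^s$ norm with $s>1/2$ is also a Lyapunov functional. As a consequence, every non-negative finite measure is the initial datum of a non-negative solution which is bounded and H\"older continuous for positive times, and classical where it is positive. No entropy condition is needed, and the oscillation obeys a bound that does not depend on the datum. The proof rests on a weighted non-local inequality of Bernis type. We also show that the theorem fails for every $n\ge4$.
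\end{abstract}

\section{Introduction}

We consider the problem
\begin{equation}\label{eq:0}
\left\{
\begin{array}{ll}
u_t+(u^nI(u)_x)_x=0 & \mbox{ in } \Omega\times(0,\infty),\\[3pt]
u_x=0,\quad u^nI(u)_x=0 & \mbox{ on } \pa\Omega\times(0,\infty),\\[3pt]
u(\cdot,0)=u_0 & \mbox{ in } \Omega,
\end{array}
\right.
\end{equation}
where $\Omega=(0,1)$, $n>0$ and $I(\cos k\pi x)=-k\pi\cos k\pi x$. For $n=3$, $u$ is the opening of a crack filled with a viscous fluid in a rock of zero toughness, and $-I(u)$ is the pressure.

The first existence theorem is due to Imbert and Mellet \cite{IM11}. They assume that $n\ge1$, that $u_0\in H^{1/2}(\Omega)$ is non-negative, and that
\begin{equation}\label{eq:G}
\int_\Omega G(u_0)\,dx<\infty,\qquad G(z)=\int_1^z\!\!\int_1^r t^{-n}\,dt\,dr .
\end{equation}
They point out two limitations. Condition \eqref{eq:G} excludes compactly supported data when $n\ge2$, and the estimates give neither boundedness nor continuity of the solution.

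Their theorem was extended to other powers of the Laplacian by Tarhini \cite{T}, and to higher dimension by De Nitti, Lisini, Segatti and Taranets \cite{DLST}. The case $n=1$ in the whole space is treated in \cite{SV,Li}, and finite speed of propagation for $1<n<2$ in \cite{DT}. Recently Segatti and Taranets \cite{ST} replaced \eqref{eq:G} by a family of entropy conditions. For \eqref{eq:0} their result requires $n>3/5$ and $u_0\in H^{1/2}$, and it allows compact support for $n<3$. In these works the bound on solutions of \eqref{eq:0} that is uniform in time is again the $H^{1/2}$ bound. Self-similar solutions starting from a Dirac mass were constructed for $1\le n<4$ in \cite{IM15}, where $n=4$ is identified as the critical exponent.

For the thin film equation $u_t+(u^nu_{xxx})_x=0$, continuity follows from the energy, and Bernis and Friedman \cite{BF} constructed solutions that are classical where they are positive. Dal Passo and Garcke \cite{DG} treated measure data for $0<n<3$. The true analogue of \eqref{eq:0} is the thin film equation in dimension two, whose energy is also critical. There, H\"older continuity was obtained by hole filling in \cite{CFM}.

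\paragraph{Integral inequalities.}
Smooth positive solutions of \eqref{eq:0} satisfy
\[
\frac12\frac{d}{dt}\|u\|_{\dot H^{1/2}}^2+\int_\Omega u^n(I(u)_x)^2=0,
\qquad
\frac{d}{dt}\int_\Omega G(u)+\|u\|^2_{\dot H^{3/2}}=0,
\]
where $\|u\|_{\dot H^s}=\|(-I)^su\|_{L^2(\Omega)}$. We add two inequalities, both valid for $0<n<4$. The first is
\begin{equation}\label{eq:bernis0}
\int_\Omega u^{n-2}u_x^4\,dx\le C\int_\Omega u^n(I(u)_x)^2\,dx .
\end{equation}
It is the counterpart of the inequalities of Bernis \cite{B}; the question of finding one is raised in \cite{IM11}. The second is
\begin{equation}\label{eq:lyap0}
\frac{d}{dt}\|u\|_{\dot H^s}\le0\qquad\mbox{for } \tfrac12\le s\le\tfrac12+\eps_0(n).
\end{equation}
It follows from a weighted form of \eqref{eq:bernis0}, and it makes the problem subcritical. The idea of gaining a small exponent from an energy estimate goes back to Meyers \cite{Me}. Perturbed energies of a different kind were found for the thin film equation by Laugesen \cite{La}.

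\paragraph{Main results.}
Let $u_0$ be a non-negative finite measure on $\overline\Omega$. Let $u\ge0$ be continuous on $\overline\Omega\times(0,\infty)$ and bounded in $L^1(\Omega)$, and suppose that $I(u)_x$ is a locally integrable function on the open set $\{u>0\}$. Put
\[
g=u^{n/2}I(u)_x\ \mbox{ on }\{u>0\},\qquad g=0\ \mbox{ elsewhere},\qquad J=u^{n/2}g .
\]
We call $u$ a \emph{weak solution} of \eqref{eq:0} if $J\in L^1(\Omega\times(0,T))$ for all $T$ and
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\Omega (u\vphi_t+J\vphi_x)\,dx\,dt=-\int_{\overline\Omega}\vphi(\cdot,0)\,du_0
\qquad\mbox{for all }\vphi\in C_c^\infty(\overline\Omega\times[0,\infty)).
\end{equation}
Below, $u(0)$ stands for $u_0$, and its norms may be infinite.

\begin{theorem}\label{thm:main}
Let $0<n<4$. There exist $s\in(\frac12,1)$ and $C$, depending only on $n$, with the following property. For every non-negative finite measure $u_0$ of mass $M>0$, problem \eqref{eq:0} has a weak solution $u$ such that:
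\begin{itemize}
\item[(i)] The mass is conserved, $t\mapsto\|u(t)\|_{\dot H^s}$ is non-increasing on $[0,\infty)$, and
\begin{equation}\label{eq:universal}
\|u(t)\|_{\dot H^s}+\|u(t)-M\|_{L^\infty}\le Ct^{-1/n}\qquad\mbox{for all }t>0 .
\end{equation}
For every $\tau>0$, $u$ is H\"older continuous on $\overline\Omega\times[\tau,\infty)$, with exponent $\gamma=s-\frac12$ in $x$ and $\gamma/(2\gamma+3)$ in $t$. One can take $\tau=0$ if $u_0\in H^s(\Omega)$.
\item[(ii)] On $\{u>0\}$, the functions $u$, $u_t$ and all their $x$-derivatives are continuous, and the equation and the boundary conditions hold pointwise.
\item[(iii)] For all $0\le t_1<t_2$,
\begin{gather}
\|u(t_2)\|^2_{\dot H^{1/2}}+2\int_{t_1}^{t_2}\!\!\int_\Omega g^2\le\|u(t_1)\|^2_{\dot H^{1/2}},\label{eq:energy}\\
\int_{t_1}^\infty\!\!\int_\Omega\big|(u^{\frac{n+2}4})_x\big|^4\le C\|u(t_1)\|^2_{\dot H^{1/2}} .\label{eq:B}
\end{gather}
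\item[(iv)] If $n\ge1$, then for all $\vphi$ as in \eqref{eq:weak} with $\vphi_x=0$ on $\pa\Omega$,
\begin{equation}\label{eq:weakIM}
\iint u\vphi_t-\iint_{\{u>0\}}\big(nu^{n-1}u_xI(u)\vphi_x+u^nI(u)\vphi_{xx}\big)=-\int_{\overline\Omega}\vphi(\cdot,0)\,du_0,
\end{equation}
and the integrals converge absolutely. If $u_0$ is a function satisfying \eqref{eq:G}, then for all $t$,
\begin{equation}\label{eq:entropy}
\int_\Omega G(u(t))+\int_0^t\|u\|^2_{\dot H^{3/2}}\le\int_\Omega G(u_0).
\end{equation}
\end{itemize}
\end{theorem}

Identity \eqref{eq:weakIM} is the weak formulation of \cite{IM11}. For $1\le n<4$, Theorem~\ref{thm:main} therefore removes both hypotheses on $u_0$ made there, and adds boundedness and continuity. By \eqref{eq:universal}, the solution is everywhere positive and classical after a time $CM^{-n}$, whatever the shape of $u_0$. By \eqref{eq:B}, $u(t)=O(|x-x_0|^{3/(n+2)})$ near any zero $x_0$, for almost every $t$. Since $3/(n+2)>1/2$, this is the zero toughness condition.

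The range of $n$ cannot be enlarged.

\begin{theorem}\label{thm:2}
Let $n\ge4$, and let $u_0\not\equiv0$ vanish on $[0,a]$ for some $a\in(0,1)$. If $u$ is a weak solution such that $g\in L^2(\Omega\times(0,T))$ and $(u^{\frac{n+2}4})_x\in L^4(\Omega\times(0,T))$, then $u=0$ on $[0,a]\times(0,T]$. In particular, if moreover $u_0\in H^{1/2}(\Omega)$, no weak solution satisfies \eqref{eq:energy} and \eqref{eq:B}.
\end{theorem}

We make no claim of uniqueness. The exponent $s$ comes from a compactness argument and is not explicit. For $n\ge4$, we do not know whether continuous solutions exist in a class where \eqref{eq:B} is not required.

\paragraph{Organization of the article.}
Section~\ref{sec:pre} collects facts about $I$ and introduces a local length scale. The weighted Bernis inequality is proved in Section~\ref{sec:bernis}, and \eqref{eq:lyap0} in Section~\ref{sec:lyap}. Section~\ref{sec:reg} constructs smooth positive solutions of a regularized problem. Theorems~\ref{thm:main} and~\ref{thm:2} are proved in Sections~\ref{sec:main} and~\ref{sec:2}. The appendix contains the regularity theory for the non-degenerate equation.

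\section{Preliminaries}\label{sec:pre}

\subsection{The operator $P$}

We identify a function on $\Omega$ with its even $2$-periodic extension. Then $I=-\Lambda$, where $\Lambda$ has symbol $|\xi|$. We set
\[
Pu=\Lambda u_x,
\]
so that the equation reads $u_t=(u^nPu)_x$. A space integral with no indicated domain is the mean value over a period. For an even integrand it equals the integral over $\Omega$. We fix an even smooth probability density $K$ supported in $[-1,1]$, and put $K_h=h^{-1}K(\cdot/h)$.

The distribution $Pu$ is defined for every function $u$ on $\R$ with
\[
\|u\|_*:=\int_\R|u(y)|(1+|y|)^{-3}\,dy<\infty .
\]
If $u$ is smooth near $x$, an integration by parts in the singular integral for $\Lambda$ gives
\begin{equation}\label{eq:kernel}
Pu(x)=-\frac2\pi\,\mathrm{p.v.}\!\int_\R\frac{u(x+h)-u(x)-hu_x(x)}{h^3}\,dh .
\end{equation}
For bounded open intervals $\omega'\Subset\omega$ and integers $i\ge0$ we have
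\begin{equation}\label{eq:interior}
\|u\|_{H^{i+2}(\omega')}\le C\big(\|Pu\|_{H^i(\omega)}+\|u\|_*\big).
\end{equation}
Indeed, by \eqref{eq:kernel} the values of $u$ outside $\omega$ contribute a smooth function inside $\omega$. What remains is the usual interior estimate for an elliptic pseudo-differential operator of order two.

\subsection{A local length scale}

For a smooth, positive, periodic and non-constant function $u$, define
\[
\ell(x)=\ell_u(x)=\min_{y\in\R}\Big\{|x-y|+\frac{u(y)}{|u_x(y)|}\Big\},
\qquad
\bar u(x,h)=\max_{|y-x|\le h}u(y).
\]
The function $\ell$ is positive and $1$-Lipschitz, and $|u_x|\le u/\ell$. Hence
\begin{equation}\label{eq:whitney}
\tfrac12\le\frac{\ell(y)}{\ell(x)}\le\tfrac32,\qquad e^{-1}\le\frac{u(y)}{u(x)}\le e\qquad\mbox{if }|y-x|\le\tfrac12\ell(x).
\end{equation}
For constant $u$ we put $\ell=\infty$; the estimates below are then trivial.

\begin{lemma}\label{lem:Hs}
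If $u$ is $2$-periodic and $0<s<1$, then $\|u\|^2_{\dot H^s}\le C_s\int u^2\ell^{-2s}$.
\end{lemma}

\begin{proof}
The left side is a multiple of $\int\int_\R|u(x)-u(y)|^2|x-y|^{-1-2s}\,dy\,dx$. By symmetry we may restrict the integral to $u(y)\le u(x)$. There \eqref{eq:whitney} gives $|u(x)-u(y)|\le Cu(x)\min(1,|x-y|/\ell(x))$. It remains to integrate in $y$.
\end{proof}

\section{A weighted Bernis inequality}\label{sec:bernis}

In this section and the next, $m$ is a smooth positive function on $(0,\infty)$ such that
\begin{equation}\label{eq:m}
0<n_0\le\frac{zm'(z)}{m(z)}\le n_1<4 ,
\end{equation}
and $W(z)=z^2m(z)$. Constants depend only on $n_0$ and $n_1$, unless indicated. We fix $\alpha_0\in(\frac23,1)$, $\alpha_1\in(1,2)$ and $\delta\in(0,1)$ such that
\begin{equation}\label{eq:exponents}
\frac{n_0+2}{\alpha_0}>3,\qquad(3-\delta)\alpha_1\ge n_1+2,\qquad\kappa:=\frac{4+\delta}{n_0+2}<2 .
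\end{equation}
This is possible because $n_0>0$ and $n_1<4$. For $\eps\ge0$ we set
\[
D_\eps(u)=\int m(u)(Pu)^2\ell^{-2\eps},\qquad
A_\eps(x)=\int_{\ell(x)}^\infty W(\bar u(x,h))\,\frac{dh}{h^{5+2\eps}} .
\]

\begin{proposition}[Weighted Bernis inequality]\label{prop:bernis}
There exist $\eps_1\in(0,\delta/4]$ and $C$ such that, for $0\le\eps\le\eps_1$ and every smooth positive $2$-periodic $u$,
\[
\int W(u)\,\ell^{-4-2\eps}\le C\int A_\eps\le C^2D_\eps(u).
\]
\end{proposition}

Since $|u_x|\le u/\ell$, this contains \eqref{eq:bernis0}. We first prove a local statement at unit scale, and then sum over the scales. Let $\mathcal U$ be the set of smooth, positive, non-constant periodic functions $v$, of any period, such that $v(y)\le(1+|y|)^\kappa$ on $\R$. For $v\in\mathcal U$ put
\[
\mathcal D(v)=\int_{-7}^7v^{n_1}(Pv)^2\ell_v^\delta\,dy .
\]

\subsection{A gradient bound}

The evolution equation has no comparison principle. The operator $P$ has one, for graphs that cross at a point of tangency. We use it as in the method of moduli of continuity \cite{KNV}.

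\begin{lemma}\label{lem:comp}
Let $\frac23<\alpha<2$. Suppose that $v\ge0$, that $v^\alpha/\alpha$ is $1$-Lipschitz on $\R$, that $v$ is smooth near $0$, and that $v(0)=v'(0)=1$. Then $Pv(0)>0$.
\end{lemma}

\begin{proof}
Let $\phi(x)=(1+\alpha x)_+^{1/\alpha}$. Then $v\le\phi$ for $x>0$ and $v\ge\phi$ for $x<0$. So $Pv(0)\ge P\phi(0)$ by \eqref{eq:kernel}. We have $\phi'=(1+\alpha x)_+^\beta$ with $\beta=\frac1\alpha-1\in(-\frac12,\frac12)$. In polar coordinates, the harmonic extension of $x_+^\beta$ is $r^\beta\sin(\beta(\pi-\theta))/\sin(\beta\pi)$. Hence $P\phi(0)=\alpha\beta\cot(\beta\pi)>0$, where $\beta\cot(\beta\pi)$ means $1/\pi$ if $\beta=0$.
\end{proof}

\begin{lemma}\label{lem:grad}
There is $N_0$ with the following property. For every $\theta\in(0,1)$ there is $\tau>0$ such that, if $v\in\mathcal U$ and $\mathcal D(v)\le\tau$, then
\[
|v'|\le N_0v^{1-\alpha_0}\qquad\mbox{on }[-6,6]\cap\{v\ge\theta\}.
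\]
\end{lemma}

\begin{proof}
\emph{Step 1: Rescaling at a maximum point.} Let $\alpha:(0,\infty)\to[\alpha_0,\alpha_1]$ be smooth with $|z\alpha'(z)|\le\varsigma$, and let $\Theta(z)=\exp\int_1^z\alpha(t)\,dt/t$. Put
\[
N=\max_{|y|\le7}\,(7-|y|)\,\Theta(v)\frac{|v'|}v .
\]
Assume that $N$ is large, and let $y_0$ be a maximum point. Set
\[
v_0=v(y_0),\qquad r=\frac{v_0}{|v'(y_0)|},\qquad d=7-|y_0|,\qquad L=\frac dr=\frac N{\Theta(v_0)} .
\]
Since $v_0\le64$, we have $\Theta(v_0)\le Cv_0^{\alpha_0}$ and $L\ge cN$. Let $\tilde v(x)=v(y_0\pm rx)/v_0$, with the sign chosen so that $\tilde v(0)=\tilde v'(0)=1$. Let
\[
\Psi(z)=\int_1^z\frac{\Theta(v_0t)}{\Theta(v_0)}\,\frac{dt}t .
\]
The maximality of $y_0$ gives
\begin{equation}\label{eq:Psi}
|(\Psi(\tilde v))'|\le(1-|x|/L)^{-1}\qquad\mbox{for }|x|<L .
\end{equation}
We have $z\Psi'(z)\ge\min(z^{2/3},z^2)$. So \eqref{eq:Psi} implies
\begin{equation}\label{eq:growth}
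\tilde v(x)\le(1+2|x|)^{3/2}\qquad\mbox{for }|x|\le L/2 .
\end{equation}
It also implies $\tilde v^2\ge\frac12$ and $|\tilde v'|\le4\tilde v$ for $|x|\le\frac18$. Thus $\ell_{\tilde v}\ge\frac1{16}$ for $|x|\le\frac1{16}$. Finally, since $\kappa<2$ and $2\alpha_0>1$,
\begin{equation}\label{eq:tail}
\int_{|x|\ge L/2}\frac{\tilde v}{|x|^3}\,dx=\frac{r^2}{v_0}\int_{|y-y_0|\ge d/2}\frac{v(y)\,dy}{|y-y_0|^3}
\le\frac{Cr^2}{v_0d^2}=\frac{C\,\Theta(v_0)^2}{v_0N^2}\le\frac C{N^2}.
\end{equation}

\emph{Step 2: A lower bound for $P\tilde v$.} We claim that there are $\varsigma,N_0,c_0>0$ such that $N\ge N_0$ implies $\|P\tilde v\|_{L^2(-1/16,1/16)}\ge c_0$.

Otherwise there is a sequence along which $\varsigma\to0$, $N\to\infty$ and this norm tends to $0$. After extraction, $\Psi(z)\to(z^\alpha-1)/\alpha$ locally uniformly on $[0,\infty)$, for some constant $\alpha\in[\alpha_0,\alpha_1]$. By \eqref{eq:Psi}, we may assume that $\tilde v$ converges locally uniformly to a function $v_\infty\ge0$ such that $v_\infty^\alpha/\alpha$ is $1$-Lipschitz. By \eqref{eq:growth} and \eqref{eq:tail}, the convergence also holds for $\|\cdot\|_*$. Hence $Pv_\infty=0$ near $0$. By \eqref{eq:interior}, $v_\infty$ is smooth near $0$ and the convergence is $C^1$ there. So $v_\infty(0)=v_\infty'(0)=1$, which contradicts Lemma~\ref{lem:comp}.

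\emph{Step 3: Choice of $\Theta$.} Fix $\varsigma$ and $N_0$ as in Step 2. Choose the function $\alpha$ equal to $\alpha_0$ on $[\theta,\infty)$ and to $\alpha_1$ near $0$. Then $\Theta(z)=z^{\alpha_0}$ for $z\ge\theta$, and $\Theta(z)\le C_\theta z^{\alpha_1}$ for $z\le64$. If $N\ge N_0$, then $r=d\,\Theta(v_0)/N\le C_\theta v_0^{\alpha_1}$. Steps 1 and 2 and \eqref{eq:exponents} then give
\[
\mathcal D(v)\ge c\,v_0^{n_1+2}r^{\delta-3}\ge c_\theta\, v_0^{n_1+2-(3-\delta)\alpha_1}\ge c_\theta'>0 .
\]
So $N<N_0$ whenever $\mathcal D(v)<c'_\theta$, and the lemma follows.
\end{proof}

\subsection{Functions with zero dissipation}

We now show that a function with zero dissipation has few tips. The first step is a classical count of nodal domains, as in the Denjoy--Carleman--Ahlfors theorem.

\begin{lemma}\label{lem:count}
Let $0\le v\le(1+|y|)^\kappa$ on $\R$, with $v$ continuous on $(-6,6)$. Suppose that $Pv=0$ and $|v'|\le N_0v^{1-\alpha_0}$ on $(-6,6)\cap\{v>0\}$. Then for $\nu>0$ and $0<\rho\le\rho_\nu$, the set
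\[
\Sigma_\rho=\big\{y\in[-2,2]\,:\ v(y)\ge\rho^2/3,\ \ |v'(y)|\ge v(y)/(3\rho)\big\}
\]
is covered by $C_\nu\rho^{-2\nu}$ intervals of length $4\rho$. The constants $\rho_\nu$ and $C_\nu$ do not depend on $v$.
\end{lemma}

\begin{proof}
By \eqref{eq:interior}, $v$ is smooth on $(-6,6)\cap\{v>0\}$. Since $\alpha_0<1$, it follows that $v\in C^1(-6,6)$, and that $w=v'$ vanishes where $v$ does.

\emph{Step 1: Sign changes of $w$.} Let $\lambda\in(0,\frac12)$. Suppose that $w$ has alternating signs, and $|w|>\lambda$, at points $x_1<\dots<x_k$ of $[-3,3]$. We show that $k\le C\log^2(1/\lambda)$.

Let $H$ be the harmonic extension of $w$ to the upper half-plane, obtained by convolving $v$ with the $x$-derivative of the Poisson kernel. The integral converges because $\kappa<2$. Extend $H$ evenly to the disc $B_4$. Splitting $v$ with a cut-off equal to $1$ on $[-5,5]$, we see that $H$ is continuous in $B_4$ and bounded by a constant independent of $v$. At points of the axis where $v>0$, its normal derivative is $-Pv=0$. Hence $H$ is harmonic on $\{H\ne0\}$.

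Let $O_i$ be the component of $B_4\cap\{H\neq0\}$ containing $x_i$. It is symmetric about the axis. By the maximum principle it is not relatively compact in $B_4$. The sets $O_i$ are distinct. Indeed, if $O_i=O_j$ with $i<j$, then $j\ge i+2$, and $x_i$ is joined to $x_j$ by a path in $O_i$ lying in the closed upper half-plane. This path and its mirror image form a closed curve with winding number $\pm1$ around $x_{i+1}$, hence around every point of $O_{i+1}$. Then $O_{i+1}$ would be relatively compact in $B_4$.

So some $O_i$ has area at most $16\pi/k$. The function $f=|H|\un_{O_i}$ is subharmonic in $B_4$. With $r=(32/k)^{1/2}$, the mean value inequality gives $\sup_{B_t}f\le\frac12\sup_{B_{t+r}}f$ for $t+r\le4$. Iterating, we get $\lambda\le C2^{-1/r}$, which is the claim.

\emph{Step 2: Total variation.} By Step 1, $[-3,3]$ can be divided into $C\log^2(1/\lambda)$ intervals, on each of which $w\ge-\lambda$ or $w\le\lambda$. On each of them $|w|\le\pm w+2\lambda$ with a fixed sign. Taking $\lambda=\rho^2$, we get
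\begin{equation}\label{eq:TV}
\int_{-3}^3\frac{|w|}{v+\rho^2}\,dx\le C\log^3(1/\rho).
\end{equation}

\emph{Step 3: Covering.} We claim that for $y\in\Sigma_\rho$,
\begin{equation}\label{eq:each}
\int_{y-\rho}^{y+\rho}\frac{|w|}{v+\rho^2}\,dx\ge c_\nu\rho^\nu .
\end{equation}
This is clear if $v$ leaves $[\frac12v(y),2v(y)]$ on this interval, because $\rho^2\le3v(y)$. Otherwise $Pv=0$ on the interval. Then \eqref{eq:interior}, after rescaling, gives $|w^{(j)}|\le C_j\rho^{-j-1}$ on $[y-\frac\rho2,y+\frac\rho2]$. Take $t=\rho^{1+\nu}$ and $j\ge3/\nu$. By interpolation,
\[
|w(y)|\le C_j\Big(\frac1t\int_{y-t}^{y+t}|w|+t^j\rho^{-j-1}\Big)\le\frac{C_j}t\int_{y-t}^{y+t}|w|+C_j\rho^2 .
\]
Since $|w(y)|\ge\rho/9$, the last term can be absorbed for small $\rho$. Thus $\int_{y-t}^{y+t}|w|\ge c_\nu\rho^\nu v(y)$, and \eqref{eq:each} follows.

By \eqref{eq:TV} and \eqref{eq:each}, a maximal $2\rho$-separated subset of $\Sigma_\rho$ has at most $C_\nu\rho^{-2\nu}$ points.
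\end{proof}

\begin{lemma}\label{lem:decay}
For every $\eta>0$ there are $\rho\in(0,1)$ and $C_\eta$ such that, for all $v\in\mathcal U$,
\[
S_\rho(v):=\rho^{-4}\int_{\{|y|\le1,\ \ell_v(y)\le\rho\}}\bar v(y,\rho)^{n_0+2}\,dy\le\eta+C_\eta\mathcal D(v).
\]
\end{lemma}

\begin{proof}
We will show that, for $\rho\le\rho_\nu$ and every sequence $v_k\in\mathcal U$ with $\mathcal D(v_k)\to0$,
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}S_\rho(v_k)\le2\rho^{2n_0}+C_\nu\rho^{\frac{n_0+2}{\alpha_0}-3-2\nu},
\end{equation}
with $C_\nu$ independent of the sequence. This suffices. By \eqref{eq:exponents} we can choose $\nu$, and then $\rho$, so that the right side is less than $\eta$. Then there is $\tau>0$ such that $S_\rho(v)\le\eta$ when $\mathcal D(v)\le\tau$. When $\mathcal D(v)>\tau$ we use the trivial bound $S_\rho\le C\rho^{-4}$.

By Lemma~\ref{lem:grad}, there are $\theta_k\to0$ such that $\max(v_k,\theta_k)^{\alpha_0}$ is $N_0$-Lipschitz on $[-6,6]$ for large $k$. After extraction, $v_k$ converges to some $v$, uniformly on $[-6,6]$ and weakly-$*$ in $L^\infty_{\rm loc}(\R)$. On compact subsets of $(-6,6)\cap\{v>0\}$, $\ell_{v_k}$ is bounded below. So $Pv_k\to0$ in $L^2$ there, and $v_k\to v$ in $C^1$ there by \eqref{eq:interior}. Hence $v$ satisfies the assumptions of Lemma~\ref{lem:count}.

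Let $|y|\le1$ and $\ell_{v_k}(y)\le\rho$. There is $y'$ with $|y'-y|\le\rho$ and $v_k(y')\le\rho|v_k'(y')|$. By Lemma~\ref{lem:grad}, $v_k(y')\le\theta_k$ or $v_k(y')^{\alpha_0}\le N_0\rho$. For large $k$, the Lipschitz bound then gives
\[
\bar v_k(y,\rho)\le C\rho^{1/\alpha_0}.
\]
The points $y$ with $\bar v_k(y,\rho)\le\rho^2$ contribute at most $2\rho^{2n_0}$ to $S_\rho$. For any other $y$, the interval $[y-\rho,y+\rho]$ contains a point where
\[
v_k\ge\rho^2/e\qquad\mbox{and}\qquad|v_k'|\ge v_k/(2\rho).
\]
Indeed, we can take $y'$ if $v_k\ge\rho^2/e$ on the whole interval. Otherwise we apply the mean value theorem to $\log v_k$ between the levels $\rho^2/e$ and $\rho^2$. For large $k$, all such points belong to the set $\Sigma_\rho$ of $v$. By Lemma~\ref{lem:count}, these $y$ fill a set of measure at most $C_\nu\rho^{1-2\nu}$. This proves \eqref{eq:limsup}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bernis}}

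The first inequality follows from $\bar u(x,h)\ge u(x)$. To prove the second, set
\[
e(x,h)=\un_{\{\ell(x)\le h\}}\frac{W(\bar u(x,h))}{h^4},\qquad
e^*(x,h)=\sum_{j\ge1}2^{-j\delta}e(x,2^jh).
\]
Let $\eta$ and $\rho$ be as in Lemma~\ref{lem:decay}. We claim that for all $x$ and $h$,
\begin{equation}\label{eq:rec}
\frac1h\int_{x-h}^{x+h}e(y,\rho h)\,dy\le C\eta\,e^*(x,h)
+\frac{C_\eta}h\int_{x-7h}^{x+7h}\un_{\{\ell\le9h\}}\,m(u)(Pu)^2\Big(\frac\ell h\Big)^\delta dy .
\end{equation}
If $\ell(x)>2h$, the left side vanishes. If $\ell(x)\le2h$, define $a>0$ by $W(a)=32h^4e^*(x,h)$. For $y\in\R$, use the term of $e^*$ with the least $j\ge1$ such that $2^j\ge|y|$. Together with \eqref{eq:m}, it gives
\[
W(u(x+hy))\le W(a)(1+|y|)^{4+\delta}\le W\big(a(1+|y|)^\kappa\big).
\]
So $v(y)=u(x+hy)/a$ belongs to $\mathcal U$. By \eqref{eq:m}, for $0<z\le64$ we have
\[
W(az)\le CW(a)z^{n_0+2},\qquad m(a)z^{n_1}\le Cm(az).
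\]
The first bound shows that the left side of \eqref{eq:rec} is at most $CW(a)h^{-4}S_\rho(v)$. The second shows that $C_\eta W(a)h^{-4}\mathcal D(v)$ is controlled by the last term of \eqref{eq:rec}; note that $\ell\le9h$ on $[x-7h,x+7h]$. So \eqref{eq:rec} follows from Lemma~\ref{lem:decay}.

Now integrate \eqref{eq:rec} over a period in $x$, and then against $h^{-1-2\eps}\,dh$, with $2\eps\le\delta/2$. The quantity
\[
X=\int A_\eps=\int_0^\infty\!\!\int e(x,h)\,dx\,\frac{dh}{h^{1+2\eps}}
\]
is finite, because $e=0$ for $h<\min\ell$ and $u$ is bounded. Since $\int_{\ell/9}^\infty(\ell/h)^\delta h^{-1-2\eps}dh\le C\ell^{-2\eps}$, we obtain
\[
2\rho^{2\eps}X\le C\eta\sum_{j\ge1}2^{-j\delta/2}X+C_\eta D_\eps(u).
\]
Choose $\eta$ so that the first term on the right is at most $X/2$. This fixes $\rho$. Then choose $\eps_1\le\delta/4$ so that $\rho^{2\eps_1}\ge\frac12$. We conclude that $X\le CD_\eps(u)$. \qed

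\section{A Lyapunov functional above the energy}\label{sec:lyap}

Along $u_t=(m(u)Pu)_x$ we have $\frac12\frac d{dt}\|u\|^2_{\dot H^{1/2+\eps}}=-\int m(u)\,Pu\,\Lambda^{2\eps}Pu$. So \eqref{eq:lyap0} is a consequence of the following proposition.

\begin{proposition}\label{prop:lyap}
There is $\eps_0\in(0,\eps_1]$ such that, for $0\le\eps\le\eps_0$ and every smooth positive $2$-periodic $u$,
\[
\int m(u)\,Pu\;\Lambda^{2\eps}Pu\ge c_\eps D_\eps(u),
\]
where $c_0=1$ and $c_\eps>0$ depends only on $\eps$.
\end{proposition}

\begin{proof}
Let $0<\eps\le\eps_1$, and write $f=Pu$ and $m=m(u)$. On the Fourier side one sees that $\int_0^\infty(f-K_h*f)h^{-1-2\eps}dh$ is a positive multiple of $\Lambda^{2\eps}f$. It is therefore enough to show that
\begin{equation}\label{eq:Q}
Q:=\int_0^\infty\!\!\int mf\,(f-K_h*f)\,dx\,\frac{dh}{h^{1+2\eps}}\ge\Big(\frac1{2\eps}-C\Big)D_\eps(u),
\end{equation}
with $C$ independent of $\eps$. Let $\zeta:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. We split $m=\theta_h+(m-\theta_h)$, where $\theta_h(x)=m(u(x))\zeta(h/\ell(x))$.

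\emph{Step 1: Small scales.} As in \cite{CC}, the inequality $2f(x)f(y)\le f(x)^2+f(y)^2$ gives
\[
\int\theta_hf(f-K_h*f)\ge\frac12\int(\theta_h-K_h*\theta_h)f^2 .
\]
If $\ell(x)\le3h$, then $\theta_h=0$ on $[x-h,x+h]$. If $\ell(x)>3h$, then \eqref{eq:whitney} and \eqref{eq:m} give $|\pa_x\theta_h|\le Cm(u(x))/\ell(x)$ on that interval. Hence
\[
|\theta_h-K_h*\theta_h|\le Cm\,\frac h\ell\,\un_{\{3h<\ell\}} .
\]
Since $\eps\le\frac14$, the contribution of $\theta_h$ to $Q$ is at least $-CD_\eps(u)$.

\emph{Step 2: Large scales, diagonal term.} Since $\theta_h=0$ for $h\ge\ell$,
\[
\int_0^\infty\!\!\int(m-\theta_h)f^2\,dx\,\frac{dh}{h^{1+2\eps}}\ge\int mf^2\int_\ell^\infty\frac{dh}{h^{1+2\eps}}\,dx=\frac{D_\eps(u)}{2\eps}.
\]

\emph{Step 3: Large scales, remaining term.} Fix $x$ and write $\ell=\ell(x)$. For $h\ge\ell$, the definition of $A_\eps$ gives $W(\bar u(x,h))\le5A_\eps(x)h^{4+2\eps}$. Define $a=a(x)$ by $W(a)=5A_\eps(x)\ell^{4+2\eps}$. By \eqref{eq:m},
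\[
u(y)\le a\,(1+|x-y|/\ell)^\kappa\qquad\mbox{for all }y .
\]
We have $K_h*f=(PK_h)*u$, and $|PK_h(z)|\le C(h+|z|)^{-3}$ by \eqref{eq:kernel}. Since $\kappa<2$, it follows that
\[
|K_h*f(x)|\le Cah^{-2}(h/\ell)^\kappa\quad\mbox{for }h\ge\ell/8,
\qquad
\int_{\ell/8}^\infty|K_h*f(x)|\,\frac{dh}{h^{1+2\eps}}\le\frac{Ca}{\ell^{2+2\eps}} .
\]
Moreover $u(x)\le a$, so $m^{1/2}a\le W(a)^{1/2}=C A_\eps^{1/2}\ell^{2+\eps}$. By Proposition~\ref{prop:bernis},
\[
\int_0^\infty\!\!\int(m-\theta_h)|f|\,|K_h*f|\,dx\,\frac{dh}{h^{1+2\eps}}
\le C\int m^{1/2}|f|\,\ell^{-\eps}A_\eps^{1/2}\le CD_\eps(u).
\]
The three steps together give \eqref{eq:Q}.
\end{proof}

\section{A regularized problem}\label{sec:reg}

From now until the end of Section~\ref{sec:main}, $0<n<4$. We take $n_0=n$ and $n_1=\max(n,2)$, and we set
\[
\gamma=\eps_0/2,\qquad s=\tfrac12+\gamma .
\]
Note that $\eps_0\le\min(\frac14,\frac n2)$ by \eqref{eq:exponents}.

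The usual way to obtain positive approximations is to make the mobility very degenerate at $0$, as in \cite{BF,BP}. Condition \eqref{eq:m} forbids this. We add instead a singular decreasing source, whose total mass is controlled by the entropy. For $\lambda\in(0,1)$, let
\[
m(z)=z^n\Big(\frac z{z+\lambda}\Big)^{(2-n)_+},\qquad G_\lambda(z)=\int_1^z\!\!\int_1^r\frac{dt\,dr}{m(t)} .
\]
Then \eqref{eq:m} holds, $G_\lambda\ge G$, and $G_\lambda'(z)\to-\infty$ as $z\to0$. Let $\sigma_1$ be smooth and non-increasing, equal to $z^{-3-4/\gamma}$ on $(0,\frac12]$ and to $0$ on $[1,\infty)$. Given a smooth positive even $2$-periodic datum $u_0$ with $\int u_0=1$, choose $\mu\in(0,\lambda)$ so small that
\begin{equation}\label{eq:mu}
\int G_\lambda(u_0)\le\lambda\,|G_\lambda'(\mu)| .
\end{equation}
Put $\sigma(z)=\sigma_1(z/\mu)$, and consider
\begin{equation}\label{eq:reg}
u_t=(m(u)Pu)_x+\sigma(u),\qquad u(0)=u_0 .
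\end{equation}

\begin{proposition}[Existence for the regularized problem]\label{prop:reg}
Problem \eqref{eq:reg} has a global smooth positive solution, even and $2$-periodic in $x$. It satisfies
\begin{gather}
\int G_\lambda(u(t))+\int_0^t\|u\|^2_{\dot H^{3/2}}\le\int G_\lambda(u_0),\qquad\int_0^\infty\!\!\int\sigma(u)\le\lambda,\label{eq:regent}\\
\frac12\frac d{dt}\|u\|^2_{\dot H^{1/2+\eps}}+c_\eps D_\eps(u)\le0\qquad\mbox{for }0\le\eps\le\eps_0 .\label{eq:reglyap}
\end{gather}
In particular, $1\le\int u(t)\le1+\lambda$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:local} in the appendix gives a smooth positive solution on a maximal interval $[0,T)$. Since $\sigma(u)=0$ where $u\ge\mu$,
\[
\frac d{dt}\int G_\lambda(u)+\|u\|^2_{\dot H^{3/2}}=\int G_\lambda'(u)\sigma(u)\le-|G_\lambda'(\mu)|\int\sigma(u).
\]
With \eqref{eq:mu}, this gives \eqref{eq:regent} on $[0,T)$. Next, $\int\sigma(u)\Lambda^{1+2\eps}u$ is a positive multiple of
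\[
\int\!\!\int_\R\frac{(\sigma(u(x))-\sigma(u(y)))(u(x)-u(y))}{|x-y|^{2+2\eps}}\,dy\,dx\le0 .
\]
So \eqref{eq:reglyap} follows from Proposition~\ref{prop:lyap}.

Thus $u$ is bounded in $H^s\subset C^\gamma$, and the flux $m(u)Pu$ is bounded in $L^2$ of space and time. Convolve the equation with $K_r$, where $0<r\le1$, and integrate in time. For $t<t'$ we get
\begin{equation}\label{eq:time}
-C\,\omega\le u(x,t')-u(x,t)\le C\,(\omega+\lambda/r),\qquad\omega=r^\gamma+r^{-3/2}(t'-t)^{1/2}.
\end{equation}
The lower bound uses $\sigma\ge0$. The constant depends only on $n$ and on a bound for $\|u(t)\|_{\dot H^s}$.

Suppose that $T<\infty$, and that $u(x_0,t_0)=\eta$ is small for some $t_0\ge T/2$. Take $r=\eta^{1/\gamma}$. By \eqref{eq:time}, $u\le C\eta$ for $|x-x_0|\le r$ and $t_0-\eta^2r^3\le t\le t_0$. Hence
\[
\lambda\ge\int_0^T\!\!\int\sigma(u)\ge c_\mu\,\eta^{-3-4/\gamma}\,\eta^2r^4=c_\mu/\eta .
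\]
So $u$ is bounded away from zero on $[0,T)$. By Lemma~\ref{lem:smooth}, all its space derivatives stay bounded as $t\to T$. Lemma~\ref{lem:local} then extends the solution beyond $T$, a contradiction.
\end{proof}

We now turn \eqref{eq:reglyap} into bounds that do not depend on the datum. Set
\[
b=\max\Big(\frac14,\frac2{n+5}\Big),\qquad\vartheta=\frac{2n+5}{2n+10}.
\]
Note that $b+\vartheta<1$.

\begin{lemma}\label{lem:nash}
Let $u$ be smooth, positive and $2$-periodic, with $1\le\int u\le2$. Let $U=\max u$ and $0\le\eps\le\eps_0$. Then, with $C$ depending only on $n$,
\[
\|u\|_{\dot H^{1/2+\eps}}^{n+2}\le CD_\eps(u),\qquad U^{n+5}\le C(1+D_0(u)),\qquad\|u\|^2_{\dot H^{1/2}}\le C(1+D_0(u))^b .
\]
\end{lemma}

\begin{proof}
Write $p=1+2\eps$, $q=3+p$ and $Y=\|u\|^2_{\dot H^{p/2}}$. Let $B=\int W(u)\ell^{-q}$, so that $B\le CD_\eps(u)$ by Proposition~\ref{prop:bernis}. Let $\ell_0$ be the value of $\ell$ at a maximum point of $u$.

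\emph{Case $\ell_0\le2$.} By \eqref{eq:whitney} and the bound on the mass, $U\ell_0\le C$ and
\[
B\ge cU^{n+2}\ell_0^{1-q}\ge cU^{n+1+q}.
\]
Since $U\ge1$, this gives $U^{n+5}\le CB$. We have $z^2m(z)^{-p/3}\le(1+z)^{2-pn/3}$, because $pn_1\le6$. So Lemma~\ref{lem:Hs} and H\"older's inequality give
\[
Y\le C\int u^2\ell^{-p}\le CB^{p/q}\Big(\int(1+u)^{2-pn/3}\Big)^{3/q}.
\]
Bounding $u$ by $U\le CB^{1/(n+2)}$, we get $Y\le CB^{2/(n+2)}$. If $\eps=0$, we use the mass instead, and get $Y\le CB^{1/4}U^{(3-n)_+/4}\le CB^b$.

\emph{Case $\ell_0>2$.} Then $\ell\ge1$ everywhere. So $c\le u\le C$, and $Y\le C\|u_x\|_\infty^2\le C$. This gives the last two inequalities. By its definition, $\ell\le1+C/\|u_x\|_\infty\le C/\|u_x\|_\infty$. Therefore
\[
D_\eps(u)\ge c\|u_x\|_\infty^{2\eps}\|Pu\|_2^2\ge cY^{1+\eps}\ge cY^{1+n/2}.\qedhere
\]
\end{proof}

\begin{proposition}[Uniform estimates]\label{prop:unif}
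Let $u$ be given by Proposition~\ref{prop:reg}, and let $F=(1+D_0(u))^\vartheta$. There are $C$ and $\beta>0$, depending only on $n$, such that
\begin{gather}
\|u(t)\|_{\dot H^{1/2+\eps_0}}\le Ct^{-1/n}\qquad\mbox{for }t>0,\label{eq:decay}\\
U^{n/2}(1+D_0(u))^{1/2}\le CF,\qquad\int_0^tF\le C(t^\beta+t)\qquad\mbox{for }t>0 .\label{eq:F}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:reglyap} and Lemma~\ref{lem:nash}, $Y=\|u\|^2_{\dot H^{1/2+\eps_0}}$ satisfies $Y'\le-cY^{1+n/2}$. This gives \eqref{eq:decay}. The first inequality in \eqref{eq:F} follows from the bound on $U^{n+5}$.

The energy $E=\|u\|^2_{\dot H^{1/2}}$ satisfies $E'\le-2D_0(u)\le2-cE^{1/b}$. So for $t\le1$,
\[
E(t)\le Ct^{-\frac b{1-b}},\qquad\int_t^\infty D_0(u)\le Ct^{-\frac b{1-b}} .
\]
By H\"older's inequality, $\int_t^{2t}F\le Ct^\beta$ for $t\le1$, with $\beta=(1-b-\vartheta)/(1-b)>0$. We sum over dyadic intervals, and use $F\le1+D_0(u)$ for times larger than $1$.
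\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The equation and the conclusions are invariant under $u\mapsto Mu(x,M^nt)$. (This changes $G$ by a factor and an affine function, which is harmless when mass is conserved.) So we may assume $M=1$.

Let $u_{0,k}=e^{I/k}u_0$. The semigroup has a smooth, positive, symmetric kernel and preserves constants. Thus $u_{0,k}$ is smooth and positive, has mass $1$, and converges weakly to $u_0$. Its $\dot H^r$ norms are at most those of $u_0$. By Jensen's inequality, $\int G(u_{0,k})\le\int G(u_0)$ if $u_0$ is a function. Choose $\lambda_k\to0$ such that $\int G_{\lambda_k}(u_{0,k})\le\int G(u_{0,k})+1/k$. Let $u_k$ be the solution given by Proposition~\ref{prop:reg}. We denote by $m_k,\sigma_k,U_k,F_k$ the associated objects, and set
\[
g_k=-m_k(u_k)^{1/2}Pu_k,\qquad J_k=m_k(u_k)^{1/2}g_k .
\]

\paragraph{Step 1: Compactness.}
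By \eqref{eq:decay}, $u_k$ is bounded in $L^\infty(\tau,\infty;H^{1/2+\eps_0})$ for each $\tau>0$. So \eqref{eq:time} holds for $t\ge\tau$ with a constant independent of $k$. Since $\lambda_k\to0$, the Arzel\`a--Ascoli theorem gives a subsequence converging locally uniformly on $\overline\Omega\times(0,\infty)$ to some $u\ge0$. Moreover $u_k(t)\to u(t)$ in $H^s$ for every $t>0$, because $s<\frac12+\eps_0$.

Conservation of mass, the monotonicity of $\|u\|_{\dot H^s}$ and \eqref{eq:universal} follow from Propositions~\ref{prop:reg} and~\ref{prop:unif}. Passing to the limit in \eqref{eq:time} and choosing $r=(t'-t)^{1/(2\gamma+3)}$ gives the H\"older continuity in time. If $u_0\in H^s$, the same bounds hold with $\tau=0$. This proves (i).

\paragraph{Step 2: The positivity set.}
Near any point of $\{u>0\}$ and for large $k$, $u_k$ is bounded below and $\sigma_k(u_k)=0$. Also $Pu_k$ is bounded in $L^2$ there, by \eqref{eq:reglyap} with $\eps=0$. By Lemma~\ref{lem:smooth}, all the space derivatives of $u_k$ are locally bounded on $\{u>0\}$. Hence they converge locally uniformly there. By \eqref{eq:kernel} and the corresponding formula for $\Lambda$, the same is true of $I(u_k)$, $Pu_k$ and their space derivatives. The equation then gives the convergence of $\pa_tu_k$ and of its space derivatives. The boundary conditions hold because $u$ is even about $0$ and $1$. This proves (ii).

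\paragraph{Step 3: The weak formulation.}
On $\Omega\times(\tau,\infty)$, $g_k$ is bounded in $L^2$, and $m_k(u_k)\to u^n$ locally uniformly. So $J_k\to0$ in $L^2_{\rm loc}$ on $\{u=0\}$, and $J_k\to J$ pointwise on $\{u>0\}$. It follows that $J_k\rightharpoonup J$ in $L^2(\Omega\times(\tau,T))$. By \eqref{eq:F},
\[
\int_0^\tau\|J_k\|_{L^2}\,dt\le C\tau^\beta\qquad\mbox{for small }\tau,
\]
and the same bound holds for $J$. Since $J_k=0$ on $\pa\Omega$, we have
\[
\iint\big(u_k\vphi_t+J_k\vphi_x+\sigma_k(u_k)\vphi\big)=-\int_\Omega u_{0,k}\,\vphi(\cdot,0).
\]
The source term is $O(\lambda_k)$ by \eqref{eq:regent}. Letting $k\to\infty$ gives \eqref{eq:weak}.

\paragraph{Step 4: The inequalities.}
Inequality \eqref{eq:energy} follows from \eqref{eq:reglyap} with $\eps=0$, Fatou's lemma on $\{u>0\}$, and the convergence of $u_k(t)$ in $H^{1/2}$. Similarly, Proposition~\ref{prop:bernis} and Fatou's lemma give
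\begin{equation}\label{eq:Bt}
B(t):=\int_{\{u(t)>0\}}\big|(u^{\frac{n+2}4})_x\big|^4\,dx\le C\liminf_{k\to\infty}D_0(u_k(t)).
\end{equation}
When $B(t)$ is finite, the functions $(u^{\frac{n+2}4}-\theta)_+$ are bounded in $W^{1,4}$ as $\theta\to0$. So $u(t)^{\frac{n+2}4}\in W^{1,4}(\Omega)$, and its derivative vanishes a.e.\ on $\{u(t)=0\}$. Integrating \eqref{eq:Bt} in time gives \eqref{eq:B}. Finally, \eqref{eq:entropy} follows from \eqref{eq:regent}, the inequality $G_{\lambda_k}\ge G$, and lower semicontinuity.

\paragraph{Step 5: Identity \eqref{eq:weakIM}.}
Let $n\ge1$, and set
\[
R=\big(u^{n-1}|u_x|+u^n\big)|I(u)|\,\un_{\{u>0\}} .
\]
We claim that
\begin{equation}\label{eq:R}
\|R(t)\|_{L^2}\le C\liminf_{k\to\infty}F_k(t).
\end{equation}
The right side is integrable on $(0,T)$, by \eqref{eq:F} and Fatou's lemma.

Suppose first that $n\le2$, and let $U=\max u(t)$. Then $\|u_x\|_4\le CU^{(2-n)/4}B^{1/4}$. Since the Hilbert transform is bounded on $L^4$, $\|I(u)\|_4\le C\|u_x\|_4$. Hence
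\[
\|R\|_2\le CU^{n/2}\big(B^{1/2}+U^{(n+2)/2}\big),
\]
and \eqref{eq:R} follows from \eqref{eq:Bt} and Lemma~\ref{lem:nash}.

Suppose now that $n>2$, so that $m_k(z)=z^n$. At a point $x$, let $h=\frac12\min(1,\ell_{u_k}(x))$. Comparing $I(u_k)$ with $K_h*I(u_k)$, and using $\|\Lambda K_h\|_{L^1(\R)}\le C/h$, we get
\[
|I(u_k)(x)|\le\int_{x-h}^{x+h}|Pu_k|\,dy+\frac{CU_k}h .
\]
We also have $u_k^{n-1}|\pa_xu_k|+u_k^n\le Cu_k^n/h$. So, by \eqref{eq:whitney}, the function $R_k$ built from $u_k$ satisfies
\[
R_k\le C\,\mathcal M(J_k)+CU_k^{n/2}\,u_k^{\frac{n+2}2}\big(1+\ell_{u_k}^{-2}\big),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. By Proposition~\ref{prop:bernis}, Lemma~\ref{lem:nash} and \eqref{eq:F}, $\|R_k\|_2\le CF_k$. Step 2 and Fatou's lemma give \eqref{eq:R}.

Now let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. If $\vphi_x=0$ on $\pa\Omega$, then for $t>0$ and $\theta>0$,
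\[
\int_\Omega\chi(u/\theta)J\vphi_x=-\int_\Omega I(u)\,\big(\chi(u/\theta)u^n\vphi_x\big)_x .
\]
The term in which $\chi$ is differentiated is bounded by $C\int_{\{u\le2\theta\}}R$. We integrate in time and let $\theta\to0$. By dominated convergence, \eqref{eq:weak} turns into \eqref{eq:weakIM}. \qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

Let $Z(x,t)=\int_0^xu(y,t)\,dy$. By \eqref{eq:weak}, $Z(x,t)=-\int_0^tJ(x,t')\,dt'$ for almost every $x<a$. Fix $a'\in(0,a)$, and let $\chi$ be as in Step 5 above. For $0<\eta\le1$ and $t\le T$, the chain rule gives
\begin{equation}\label{eq:front}
\int_{a'}^a\chi\Big(\frac{Z(x,t)}\eta\Big)dx\le\frac C\eta\iint_{S_\eta}|J|,
\end{equation}
where $S_\eta=\{(x,t')\in(a',a)\times(0,T):\eta\le Z(x,t')\le2\eta\}$.

Let $V=u^{\frac{n+2}4}$ and $B(t)=\int_\Omega V_x^4$. Then $|V(x)-V(y)|\le B^{1/4}|x-y|^{3/4}$. Hence
\[
V(y)\ge\tfrac12V(x)\qquad\mbox{for }|y-x|\le r:=\Big(\frac{u(x)^{n+2}}{16(1+B)}\Big)^{1/3}.
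\]
On $S_\eta$ this implies $u(x)\min(r,a')\le CZ(x)\le C\eta$. Therefore
\[
u^{n+5}\le C(1+B)\eta^3\qquad\mbox{on }S_\eta .
\]
Since $Z_x=u$, the integral of $u$ over each time slice $S_\eta(t)$ is at most $\eta$. Thus
\[
\frac1{\eta^2}\int_{S_\eta(t)}u^n\,dx\le\frac C\eta\big((1+B)\eta^3\big)^{\frac{n-1}{n+5}}
\le C(1+B)\,\eta^{\frac{2(n-4)}{n+5}}\le C(1+B),
\]
because $n\ge4$. Recall that $J=u^{n/2}g$. By the Cauchy--Schwarz inequality, the right side of \eqref{eq:front} is at most
\[
C\Big(\int_0^T(1+B)\,dt\Big)^{1/2}\Big(\iint_{S_\eta}g^2\Big)^{1/2}.
\]
This tends to $0$ with $\eta$, since $\un_{S_\eta}\to0$ pointwise. So $Z(\cdot,t)=0$ on $(a',a)$, and $u(\cdot,t)=0$ on $[0,a]$.

Suppose finally that $u_0\in H^{1/2}$ and that \eqref{eq:energy} and \eqref{eq:B} hold. Then the above applies for every $T$. So $u(0,t)=0$ for all $t>0$, while $\max u(t)\ge M$ by conservation of mass. Hence $B(t)\ge M^{n+2}$ for almost every $t$, which contradicts \eqref{eq:B}. \qed

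\appendix

\section{The non-degenerate equation}

In this appendix $m>0$ and $\sigma$ are any smooth functions on $(0,\infty)$, and all functions are $2$-periodic in $x$.

\begin{lemma}[Interior regularity]\label{lem:smooth}
Let $u$ be a smooth positive solution of $u_t=(m(u)Pu)_x+\sigma(u)$ for $t_1<t<t_2$, and let $\omega$ be an open interval. Suppose that
\[
\|u(t)\|_{L^\infty}+\|u(t)\|_{\dot H^{1/2}}\le L,\qquad u\ge1/L\ \mbox{ on }\omega\times(t_1,t_2),\qquad\|Pu\|_{L^2(\omega\times(t_1,t_2))}\le L .
\]
Then for $\omega'\Subset\omega$ and $t_1'>t_1$, each derivative $\pa_x^iu$ is bounded on $\omega'\times(t_1',t_2)$. The bound depends only on $i$, $L$, the sets, and bounds for $1/m$ and for $m$, $\sigma$ and their derivatives on $[1/L,L]$.
\end{lemma}

\begin{proof}
We may assume $|\omega|<2$. We show by induction on $i$ that $u$ is bounded in $L^\infty_tH^{i+1/2}_x\cap L^2_tH^{i+2}_x$ on every such smaller rectangle. For $i=0$ this follows from \eqref{eq:interior}. Let $i\ge1$. After shrinking the rectangle, assume that the bound for $i-1$ holds on all of it. By interpolation, $\|u\|_{H^i(\omega)}$ is bounded in $L^6_t$.

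Let $\chi(x,t)=\chi_1(x)\chi_2(t)$ be a cut-off, with $\chi_1\in C_c^\infty(\omega)$ and $\chi_2=0$ near $t_1$. Let $\tilde\chi\in C_c^\infty(\omega)$ take values in $[0,1]$ and equal $1$ near the support of $\chi_1$. Put
\[
a=\tilde\chi\,m(u)+1-\tilde\chi,\qquad X=\|a_x\|_\infty+\|a\|_{H^i}.
\]
Then $a\ge c>0$. We use the composition estimate $\|a\|_{H^j}\le C(1+\|u\|_{H^j(\omega)})$ and the Gagliardo--Nirenberg inequality $\|a_x\|_\infty^3\le C\|a\|_\infty\|a\|_{H^2}^2$. They show that $X$ is bounded in $L^3_t$. By Leibniz' rule,
\begin{equation}\label{eq:leibniz}
\|\pa_x^j(a\phi)-a\,\pa_x^j\phi\|_2\le CX\|\phi\|_{H^{j-1}}\qquad\mbox{for }1\le j\le i .
\end{equation}
The function $v=\chi u$ solves
\[
v_t=(aPv)_x+(a\,[\chi,P]u)_x+f,\qquad f=\chi_tu-\chi_xa\,Pu+\chi\sigma(u).
\]
The commutator $[\chi,P]$ has order one and a smooth kernel off the diagonal. So
\[
\|[\chi,P]u\|_{H^j}\le C(1+\|u\|_{H^{j+1}(\omega)}),\qquad\|\chi_xPu\|_{H^j}\le C(1+\|u\|_{H^{j+2}(\omega)}).
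\]
By \eqref{eq:leibniz} and the $L^3_t$ and $L^6_t$ bounds above, the quantity
\[
\Gamma=\|a\,[\chi,P]u\|_{H^i}+\|f\|_{H^{i-1}}
\]
is bounded in $L^2_t$.

Multiply the equation by $(-1)^i\pa_x^{2i}\Lambda v$ and integrate. Using \eqref{eq:leibniz} with $\phi=Pv$, we get
\[
\frac12\frac d{dt}\|v\|^2_{\dot H^{i+1/2}}+c\|v\|^2_{\dot H^{i+2}}\le C\big(X\|v\|_{\dot H^{i+1}}+\Gamma\big)\|v\|_{\dot H^{i+2}} .
\]
Since $\|v\|_{\dot H^{i+1}}\le\|v\|_{\dot H^{i+1/2}}^{2/3}\|v\|_{\dot H^{i+2}}^{1/3}$, Young's inequality gives
\begin{equation}\label{eq:gronwall}
\frac d{dt}\|v\|^2_{\dot H^{i+1/2}}+c\|v\|^2_{\dot H^{i+2}}\le CX^3\|v\|^2_{\dot H^{i+1/2}}+C\Gamma^2 .
\end{equation}
Gronwall's lemma completes the induction.
\end{proof}

\begin{lemma}[Local existence]\label{lem:local}
For every smooth positive even datum $u_0$, the equation of Lemma~\ref{lem:smooth} has a smooth positive even solution on a time interval whose length depends only on $m$, $\sigma$, $\min u_0$ and $\|u_0\|_{H^3}$.
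\end{lemma}

\begin{proof}
Modify $m$ and $\sigma$ outside $[\frac12\min u_0,2\max u_0]$, so that they are smooth on $\R$, constant near $\pm\infty$, and $m\ge c>0$. Consider the Galerkin approximations in the basis $\cos k\pi x$. The projections commute with $\Lambda$, so \eqref{eq:gronwall} holds with $v=u$, $a=m(u)$ and $\Gamma=\|\sigma(u)\|_{H^{i-1}}$. For $i\ge2$ we have $X+\Gamma\le C(1+\|u\|_{H^i})$, with $C$ depending on $\|u\|_\infty$. The mean of $u$ has a bounded time derivative.

For $i=2$, we obtain a bound in $L^\infty_tH^{5/2}_x\cap L^2_tH^4_x$ on a short time interval. By induction, all Sobolev norms are bounded on the same interval. The approximations therefore converge, along a subsequence, to a smooth solution. The bound for $i=2$ controls $u_t$ in $L^2_tL^\infty_x$. So, on a shorter interval, $u$ stays in the range where $m$ and $\sigma$ were not modified.
\end{proof}

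\end{document}
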